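# Brauer–Severi bundles of every degree over rational surfaces: stable irrationality and the Prym variety

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kresch and Tschinkel proved that certain very general Brauer–Severi surface bundles over rational surfaces are not stably rational. We prove this for Brauer–Severi bundles of every relative dimension, under weaker hypotheses. The proof exhibits a nonzero unramified class of degree three on the product of the bundle with a curve. Over ℂ it follows that these varieties have no universal codimension two cycle. For plane discriminants and covers of prime degree, the Prym variety occurs in the intermediate Jacobian of every stably birational smooth projective variety.

## 1. Introduction

Let $k$ be an algebraically closed field and $n\ge2$ an integer invertible in $k$. Put $\Lambda=\mathbb Z/n$ and fix an isomorphism $\mu_n\cong\Lambda$. Cohomology is étale with coefficients in $\Lambda$ unless stated otherwise. A *nodal* curve is a reduced curve with at worst ordinary double points. For a function field $M/F$, the group $H^3_{\rm nr}(M/F)\subset H^3(M)$ consists of the classes unramified at all discrete valuations trivial on $F$.

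Let $S$ be a smooth projective rational surface and $D\subset S$ a smooth connected curve. The residue map $\operatorname{Br}(S\smallsetminus D)[n]\to H^1(D)$ is an isomorphism [AM]. Write $\alpha_\eta$ for the Brauer class with residue $\eta$.

A class $\eta$ of order $n$ defines a connected cyclic étale cover $\pi:\widetilde D\to D$, with Prym variety $P=\ker(J\widetilde D\to JD)^0$. Let $X_\eta$ be a $k$-variety whose function field is that of a Severi–Brauer variety over $k(S)$ of class $\alpha_\eta$. Its stable birational type is independent of all choices. By [dJ], one may take a fibration over $S$ with general fibre $\mathbb P^{n-1}$.

### Known results

* **$n=3$.** Extending [KT1], Kresch and Tschinkel [KT2] proved that $X_\eta$ is not stably rational for very general $D\in|L|$. They assume that $L$ is very ample, that $H^1(S,L)=0$, that $|L|$ contains a curve with an $\mathsf E_6$-singularity, and that $|L|$ contains a nodal union of two smooth curves of positive genus. Xu [Xu] gave examples over $\mathbb P^3$.
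* **$n=2$.** Hassett, Kresch and Tschinkel [HKT] proved stable irrationality on each component of the space of covers that contains a suitable reducible member. See also [AO], [BB], and, for cubic threefolds, [EGS]. Cavenaghi, Katzarkov, Pomerleano and Zhang [CKPZ] proved irrationality whenever $|2K_S+D|\neq\emptyset$.
* **Finer invariants.** Voisin found threefolds with no universal codimension two cycle and related this to $H^3_{\rm nr}$ [V1]. In [V2] she considers a rationally connected *threefold* $X$ with torsion-free $H^3$ and no cohomological decomposition of the diagonal. She shows that $\operatorname{Hom}(J^3X,J^3Y)\ne0$ for every stably birational $Y$, and deduces stable birational Torelli theorems for several Fano threefolds. Her higher-dimensional results are conditional.

I know of no corresponding result for $n\ge4$.

### New results

**Theorem A.** *Let $k$ be uncountable and let $L$ be very ample on $S$. Assume:*

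$(*)$ *$|L|$ contains a nodal curve $D_1+D_2$ with $H^1(D_i,\mathcal O_{D_i})\ne0$ for $i=1,2$.*

*If $n$ is even, assume also $L^2\ge10$. Let $D\in|L|$ be very general and let $\eta\in H^1(D)$ be any class of order $n$. Then, for the function field $F$ of some curve over $k$, the group $H^3_{\rm nr}(F(X_\eta)/F)$ has an element of order $n$.*

*In particular, $X_\eta$ is neither stably rational nor retract rational. Every generically finite dominant rational map from a projective space to $X_\eta$ has degree divisible by $n$.*

For $n=3$ this contains the theorem of [KT2] and removes its hypotheses on $H^1(S,L)$ and on $\mathsf E_6$. The curves $D_i$ may be reducible and may have only rational components. The theorem applies to plane curves of degree $d\ge6$, for every $n$. On many surfaces $(*)$ reduces to an adjoint condition.

**Corollary B.** *Suppose $\operatorname{char}k=0$ and $|-K_S|$ contains a nodal curve, as it does for every toric or del Pezzo surface. For $L$ very ample, $(*)$ is equivalent to $|2K_S+L|\ne\emptyset$.*

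**Theorem C.** *In Theorem A let $k=\mathbb C$, and let $Y$ be a smooth projective variety stably birational to $X_\eta$. There are an abelian variety $A$ with a finite homomorphism to $P$, and a non-algebraic Hodge class in*
$$H^3(Y,\mathbb Z)\otimes H^1(A,\mathbb Z)\subset H^4(Y\times A,\mathbb Z).$$
*Moreover $\operatorname{Hom}(P,J^3Y)\ne0$, and $Y$ has no universal codimension two cycle.*

Here a universal cycle is a cycle on $Y\times J^3Y$ whose Künneth component of type $(3,1)$ corresponds to the identity of $J^3Y$.

**Theorem D.** *Let $D\subset\mathbb P^2_{\mathbb C}$ be very general of degree $d\ge6$, and let $\eta$ have prime order $p$.*

1. *For every smooth projective $Y$ stably birational to $X_\eta$, the Prym variety $P$ is an isogeny factor of $J^3Y$. In particular $b_3(Y)\ge(p-1)d(d-3)$.*
2. *Suppose $(p,d)\ne(2,6)$. If $X_\eta$ is stably birational to a variety defined over an algebraically closed subfield $k'\subset\mathbb C$, then $D$ is projectively equivalent to a curve defined over $k'$. Up to projective equivalence, at most countably many pairs $(D',\eta')$ with $D'$ smooth of degree $d$ have $X_{\eta'}$ stably birational to $X_\eta$.*

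We do not settle plane quartics or quintics for $n\ge3$.

The proof uses no models of the bundles and no specialization theorem. As in [AM], [HKT] and [KT2], a reducible discriminant supplies a second Brauer class. That class is ramified on the general bundle, but its cup product with a suitable Kummer class is unramified. Detecting such products by degeneration is an idea of Gabber and Colliot-Thélène [CT2].

## 2. Unramified classes

Fix $D$ and a class $\eta$ of order $n$. For a field $F\supset k$ and $\theta=\sum e_j\otimes\xi_j\in H^1(D)\otimes H^1(F)$, put
$$\gamma(\theta)=\sum\alpha_{e_j}\cup\xi_j\in H^3(F(S)).$$
We also regard $\theta$ as a class in $H^2(D_F)$. The only residue of $\gamma(\theta)$ on $S_F$ is $\theta$, along $D_F$.

**Lemma 1.**

1. *If $\theta$ vanishes in $H^2(F(\widetilde D))$, then the image of $\gamma(\theta)$ in $H^3(F(X_\eta))$ is unramified over $F$.*
2. *If $\theta$ vanishes in $H^2(F(D))$ and $H^3(F)=0$, then $\gamma(\theta)=0$.*

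*Proof.* (1) Let $w$ be a discrete valuation of $F(X_\eta)$ trivial on $F$. Let $z\in S_F$ be its centre and put $R=\mathcal O_{S_F,z}$. We claim that, for some $f\in R^\times$, the class $\gamma(\theta)-\alpha_\eta\cup(f)$ has no residue on $\operatorname{Spec}R$.

If $z\notin D_F$, take $f=1$. Otherwise let $B=\mathcal O_{D_F,z}$ and let $\widetilde B/B$ be the cyclic étale extension given by $\eta$. The ring $\widetilde B$ is a regular semilocal domain, so its Picard group vanishes and its Brauer group injects into $\operatorname{Br}F(\widetilde D)$. Hence $\theta$ lies in
$$\operatorname{Br}(\widetilde B/B)\cong B^\times/\mathrm{Norm}(\widetilde B^\times).$$
That is, $\theta=\eta\cup(\bar f)$ with $\bar f\in B^\times$. Any lift $f\in R^\times$ proves the claim.

By Bloch–Ogus purity [CT1, §3.8], $\gamma(\theta)-\alpha_\eta\cup(f)$ comes from $H^3(R)$. Since $\alpha_\eta$ vanishes in $F(X_\eta)$ and $R\subset\mathcal O_w$, the image of $\gamma(\theta)$ comes from $H^3(\mathcal O_w)$.

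(2) The class is unramified on the smooth projective rational surface $S_F$, so it comes from $H^3(F)$. ∎

## 3. Degeneration

Fix $D_0=D_1+D_2$ as in $(*)$. Among such decompositions of $D_0$, choose one with $D_1\cdot D_2$ minimal. Let $N$ be the set of nodes of $D_0$. It is the disjoint union of $N_1=\operatorname{Sing}D_1$, $N_2=\operatorname{Sing}D_2$ and $N_{12}=D_1\cap D_2$.

Let $k_0\subset k$ be a countable algebraically closed field of definition of $S$, $L$ and $D_0$. *Very general* will mean generic over $k_0$. Let $f_0$ be an equation of $D_0$ and $f_\infty$ an equation of a very general member of $|L|$. Let $\mathcal O$ be the henselization of $k[t]_{(t)}$, and let $\Omega$ be an algebraic closure of its fraction field. Put
$$\mathcal D=\{f_0+tf_\infty=0\}\subset S_{\mathcal O},\qquad D=\mathcal D_\Omega .$$

The curve $D$ is generic over $k_0$, and $\Omega$ and $k$ have the same infinite transcendence degree over $k_0$. So some $k_0$-isomorphism $\Omega\cong k$ carries $D$ to any prescribed very general member of $|L|$. It therefore suffices to treat $D/\Omega$.

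We may *enlarge* $\mathcal O$, that is, replace it by its normalization in a finite extension inside $\Omega$, and base change $\mathcal D$. The residue field remains $k$. We write $\tau$ for a uniformizer.

We use the standard description of the cohomology of a semistable curve [SGA7, Exp. XV]. Let $G$ be the dual graph of $D_0$, with an orientation. Each edge $x\in N$ gives a vanishing cycle $\delta_x\in H^1(G,\Lambda)\subset H^1(D_0)$. There is an exact sequence
$$0\to H^1(D_0)\to H^1(D)\xrightarrow{\,c\,}H_1(G,\Lambda)\to0,\qquad c(\eta)=(\langle\eta,\delta_x\rangle)_{x\in N}.$$
After enlarging $\mathcal O$, every $\eta\in H^1(D)$ extends uniquely to $\mathcal D\smallsetminus\{x:\langle\eta,\delta_x\rangle\ne0\}$. Its restriction $r_i(\eta)\in H^1(D_i\smallsetminus N)$ has residue $\pm\langle\eta,\delta_x\rangle$ at each branch through $x$.

Call $\eta$ **adapted** if $\langle\eta,\delta_x\rangle=0$ for all $x\in N_{12}$, and both $r_1(\eta)$ and $r_2(\eta)$ have order $n$.

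**Lemma 2.** *Adapted classes exist. Every adapted class can be written $\eta=\eta_1+\eta_2$, with $\eta_i\in H^1(\mathcal D\smallsetminus N_i)$, $\eta_1|_{D_2}=0$ and $\eta_2|_{D_1}=0$.*

*Proof.* By Mayer–Vietoris, the map $H^1(D_0)\to H^1(D_1)\oplus H^1(D_2)$ is surjective.

If $D_i$ has a component of positive geometric genus, choose $\epsilon_i\in H^1(D_0)$ with $r_i(\epsilon_i)$ of order $n$. Otherwise the dual graph $G_i$ of $D_i$ contains a simple cycle, and we let $\epsilon_i$ be a lift of that cycle under $c$. Then $r_i(\epsilon_i)$ has a residue $\pm1$, so it has order $n$. In both cases $\epsilon_i$ extends over $\mathcal D\smallsetminus N_i\supset D_{3-i}$. By the surjectivity, we can make it zero on $D_{3-i}$ without changing $r_i(\epsilon_i)$. Then $\epsilon_1+\epsilon_2$ is adapted.

If $\eta$ is adapted, then $c(\eta)=c_1+c_2$ with $c_i\in H_1(G_i,\Lambda)$. Lift $c_1$ to $\eta_1$ and put $\eta_2=\eta-\eta_1$. Then $\eta_i$ extends over $\mathcal D\smallsetminus N_i$. Choose $\epsilon\in H^1(D_0)$ restricting to $\eta_2$ on $D_1$ and to $-\eta_1$ on $D_2$. Replace $(\eta_1,\eta_2)$ by $(\eta_1+\epsilon,\eta_2-\epsilon)$. ∎

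**Proposition 3.** *Let $\eta=\eta_1+\eta_2$ be adapted and decomposed as in Lemma 2. Let $s$ be an indeterminate. There is a finite extension $F$ of $\Omega(s)$ such that*

1. *$\eta_1\cup(s)$ vanishes in $H^2(F(\widetilde D))$;*
2. *$\alpha_{\eta_1}\cup(s)$ has order $n$ in $H^3(F(X_\eta))$.*

*Proof.* Let $\mathcal O'$ be the henselization of $\mathcal O[s]_{(\tau)}$. Its residue field is $k(s)$. As $\mathcal O$ is enlarged, the fraction fields $F'$ of the rings $\mathcal O'$ form a directed system. Their union $F_\infty$ is algebraic over $\Omega(s)$.

It suffices to prove (1) and (2) over $F'$ for all sufficiently large $\mathcal O$. They then hold over $F_\infty$. Assertion (1) descends to a finite subextension $F$, and (2) holds there a fortiori.

(1) Let $\mathcal Z$ be the normalization of $\mathcal D$ in the cover of $\mathcal D\smallsetminus N$ defined by $\eta$. Thus $\mathcal Z_\Omega=\widetilde D$. The pullbacks of $\eta_1$ and $-\eta_2$ agree at the generic point of $\mathcal Z$. Since $\mathcal Z$ is normal and $N_1\cap N_2=\emptyset$, they glue to a class $\xi\in H^1(\mathcal Z)$.

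Let $Z_0$ be the special fibre and $\nu$ the normalization map of $(Z_0)_{\rm red}$. Every component of $Z_0$ lies over $D_1$ or $D_2$, so $\nu^*\xi=0$. The cokernel $\mathcal Q$ of $\mathbb Z\to\nu_*\mathbb Z$ is a skyscraper sheaf of free abelian groups, and $\xi|_{Z_0}$ is the coboundary of a section of $\mathcal Q/n$. Lifting that section gives a lift $\tilde\xi\in H^1_{\text{ét}}(Z_0,\mathbb Z)$ of $\xi|_{Z_0}$.

On $(Z_0)_{k(s)}$, push $\tilde\xi$ forward along the homomorphism $\mathbb Z\to\mathbb G_m$, $1\mapsto s$. This gives a line bundle. The pullback of the Kummer extension along this homomorphism has class $(s)$, so the line bundle has first Chern class $\pm\xi\cup(s)$.

Line bundles on the special fibre of a proper curve over a henselian local ring lift [EGA IV, 21.9.12]. By proper base change, $\xi\cup(s)\in H^2(\mathcal Z_{\mathcal O'})$ is therefore the Chern class of a line bundle. Hence it vanishes at the generic point.

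(2) By purity and proper base change, $H^3(S_{\mathcal O}\smallsetminus N)=H^3(S)=0$. The Gysin sequence of the smooth $\mathcal O$-pair $(S_{\mathcal O}\smallsetminus N,\mathcal D\smallsetminus N)$ thus gives classes $a_i\in H^2(S_{\mathcal O}\smallsetminus\mathcal D)$ with residue $\eta_i$.

This sequence commutes with base change. So $a_i$ induces $\alpha_{\eta_i}$ over $\Omega$. On the special fibre it induces a class $\bar a_i\in\operatorname{Br}k(S)$ with residue $r_i(\eta)$ along $D_i$ and no other residue. Consequently
$$\langle\bar a_1,\bar a_2\rangle\cong\Lambda\oplus\Lambda.\tag{3.1}$$

For large $\mathcal O$, the Severi–Brauer variety defining $X_\eta$ descends to a variety $V$ over $F'(S)$ of class $a_1+a_2$. Let $E$ be the function field of a Severi–Brauer variety over $k(S)$ of class $\bar a_1+\bar a_2$. Completion along the special fibre gives embeddings
$$F'(S)\subset k(S)(s)((\tau))\subset M:=E(s)((\tau)).$$
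The groups $H^j(E(s))=H^j(E(s)[[\tau]])$ inject into $H^j(M)$. The class $a_1+a_2$ vanishes over $M$, because its reduction vanishes over $E$. Thus $V_M$ is a projective space, and $H^3(M)\to H^3(M(V))$ is injective.

Suppose $m\,a_1\cup(s)$ vanishes in the function field of $V$. Then it vanishes over $M$, so $m\,\bar a_1\cup(s)=0$ in $H^3(E(s))$. The residue at $s=0$ gives $m\bar a_1=0$ in $\operatorname{Br}E$. By Amitsur's theorem [Am], the kernel of $\operatorname{Br}k(S)\to\operatorname{Br}E$ is generated by $\bar a_1+\bar a_2$. Now (3.1) gives $n\mid m$. ∎

## 4. Monodromy, and proofs of Theorem A and Corollary B

Let $H=H^1(D)$. It has rank $2g$, with $g\ge2$ by $(*)$. Let $\Pi\subset\operatorname{Sp}(H)$ be the monodromy group of the family of smooth members of $|L|$. Equivalently, $\Pi$ is the image of $\operatorname{Aut}(\Omega/k_0(|L|))$.

The discriminant in $|L|$ is the dual variety of $S$, hence irreducible. At $D_0$ it has one smooth branch of codimension one for each node $x$, tangent to the hyperplane of curves through $x$. These branches are distinct because $L$ is very ample. So the general point of each branch is a curve with exactly one node, and a general pencil is a Lefschetz pencil.

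Picard–Lefschetz theory [SGA7, Exp. XVII, XVIII] now gives the following facts. The vanishing cycles form a single orbit $\Delta$ under $\pm\Pi$, containing every $\delta_x$. The group $\Pi$ is generated by the transvections
$$T_\delta(v)=v+\langle v,\delta\rangle\delta,\qquad\delta\in\Delta.$$
Finally $\Delta^\perp=H^1(S)=0$, by the Leray sequence of the pencil, which has a section. Hence $\Delta$ spans $H$.

We use McLaughlin's classification [M1, M2] of the irreducible subgroups of $\operatorname{Sp}_{2g}(\mathbb F_\ell)$ generated by transvections. For odd $\ell$, only the full group occurs. For $\ell=2$, there are two other possibilities:

* the orthogonal group $\operatorname O(q)$ of a quadratic refinement $q$ of the pairing;
* the symmetric group $\mathfrak S_b$, with $b\in\{2g+1,2g+2\}$, acting on even subsets of $\{1,\dots,b\}$, taken modulo complementation when $b$ is even. Its transvections correspond to two-element subsets.

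**Proposition 4.** *Under the hypotheses of Theorem A, every class of order $n$ is $\Pi$-conjugate to an adapted class.*

*Proof.* Each primary component of $T_\delta$ is a power of $T_\delta$. So $\Pi$ is the product of its images on the primary components of $H$. Adaptedness can also be checked prime by prime. We may thus assume $n=\ell^a$. Bars denote reduction modulo $\ell$.

*Step 1: $\bar\Pi$ is irreducible.* A nonzero invariant subspace contains a vector $v$ with $\langle v,\delta\rangle\ne0$ for some $\delta\in\bar\Delta$. It then contains $\delta$, hence all of $\bar\Delta$.

*Step 2: $\Pi$ contains the kernel of $\operatorname{Sp}(H)\to\operatorname{Sp}(\bar H)$.* Join two elements of $\bar\Delta$ when their pairing is nonzero. Every $\delta$ has a neighbour, which is also a neighbour of $-\delta$. Moreover $T_{\delta'}\delta$ either equals $\delta$ or shares the neighbour $\delta'$ with it. So each connected component is stable under $\pm\Pi$, and the graph is connected.

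We claim that a quadratic form $Q$ vanishing on $\bar\Delta$ is zero. Let $B$ be its polar form. We show $B(\delta,\delta')=0$ by induction on the distance between $\delta$ and $\delta'$. Distance zero is clear, and distance one follows from $Q(T_\delta\delta')=0$. Now take a shortest path $\delta_0,\dots,\delta_m$ with $m\ge2$. Both $\delta_1$ and $T_{\delta_0}\delta_1$ are neighbours of $\delta_2$, so both are $B$-orthogonal to $\delta_m$. Their difference is a nonzero multiple of $\delta_0$, which completes the induction. Since $\bar\Delta$ spans, $B=0$ and $Q=0$.

Dually, the tensors $\delta\otimes\delta$ span the space of symmetric tensors, which is $\mathfrak{sp}(\bar H)$. Hence the elements $T_\delta^{\ell^j}$ generate the $j$-th quotient of the congruence filtration for $1\le j<a$. This proves Step 2.

For $v\ne0$ we have $\mathfrak{sp}(\bar H)v=\bar H$, so the congruence kernel is transitive on the lifts of $v$. It remains to show that every nonzero $\bar\Pi$-orbit contains the reduction of an adapted class.

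*Step 3: the symplectic and orthogonal cases.* If $\bar\Pi=\operatorname{Sp}(\bar H)$, there is one nonzero orbit, and Lemma 2 applies. If $\bar\Pi=\operatorname O(q)$, then $q=1$ on $\bar\Delta$, and by Witt's theorem the nonzero orbits are distinguished by $q$. Take $\eta$ adapted and $x\in N_{12}$. Then $\eta+\delta_x$ is also adapted, and $q(\bar\eta+\bar\delta_x)=q(\bar\eta)+1$.

*Step 4: the symmetric case does not occur.* Suppose $\ell=2$ and $\bar\Pi=\mathfrak S_b$. The classes $\bar\delta_x$ are mutually orthogonal, so the corresponding two-element subsets are equal or disjoint. A sum $\sum_{x\in I}\bar\delta_x\in H^1(G,\mathbb F_2)$ vanishes exactly when $I$ is an edge cut of $G$. In particular it vanishes for $I=N_{12}$.

Suppose the $\bar\delta_x$ with $x\in N_{12}$ are distinct. Then the subsets partition $\{1,\dots,b\}$, so $b=2g+2$ and these classes span a Lagrangian subspace. An adapted class modulo $2$ is orthogonal to this subspace, hence lies in it. It then restricts to zero on $D_0\smallsetminus N$, a contradiction.

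So $\bar\delta_x=\bar\delta_y$ for distinct $x,y\in N_{12}$. Therefore $D_0=C+C'$ with $C\cap C'=\{x,y\}$. The Hodge index theorem gives
$$(L\cdot C-2)(L\cdot C'-2)=C^2\,C'^2\le4.$$
If both degrees were at least $3$, this would force $L^2\le9$. We may thus assume $L\cdot C\le2$, so that $C$ is a line, a smooth conic or a pair of lines.

Since $x,y\in N_{12}$, the components of $D_i$ lying in $C$ form a union of connected components of $D_i$. They contribute nothing to $H^1(\mathcal O_{D_i})$. Move all of $C$ into the $D_i$ that contains the branch of $C'$ at $x$. The new decomposition still satisfies $(*)$, and its intersection set lies in $N_{12}\smallsetminus\{x\}$. This contradicts minimality. ∎

**Proof of Theorem A.** Combine Propositions 3 and 4 and transport the result by field isomorphisms. For very general $D$ and every $\eta$ of order $n$, we obtain:

> $(\dagger)$ There are a smooth projective curve $C$ with function field $F$, an element $s\in F^\times$ and a class $\eta'\in H^1(D)$ such that $\eta'\cup(s)$ vanishes over $F(\widetilde D)$, and $\gamma=\alpha_{\eta'}\cup(s)$ has order $n$ over $F(X_\eta)$.

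By Lemma 1, $\gamma$ is unramified over $F$. If $X_\eta$ were retract rational, then $H^3_{\rm nr}(F(X_\eta)/F)$ would equal $H^3(F)=0$ [Me]. If $k(X_\eta)$ has an extension of degree $e$ that is purely transcendental over $k$, then $\gamma$ dies in the corresponding extension of $F(X_\eta)$. Corestriction gives $e\gamma=0$, so $n\mid e$. ∎

The hypothesis $L^2\ge10$ was used only in Step 4. Without it, the conclusion still holds for at least one $\eta$ of order $n$.

**Proof of Corollary B.** For a nonzero effective divisor $Z$ on $S$ we have $h^1(\mathcal O_Z)=h^0(K_S+Z)$. So $(*)$ implies that $2K_S+L\sim(K_S+D_1)+(K_S+D_2)$ is effective.

Conversely, suppose $2K_S+L$ is effective, and let $D_1\in|-K_S|$ be nodal. Then $K_S+L$ is effective and nontrivial. For very ample $L$, the bundle $K_S+L$ is globally generated as soon as it has a section [SV]. By Bertini, a general $D_2\in|K_S+L|$ is smooth and transverse to $D_1$. Finally, $h^1(\mathcal O_{D_1})=1$ and $h^1(\mathcal O_{D_2})=h^0(2K_S+L)>0$. ∎

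## 5. Proof of Theorem C

Take $X=X_\eta$ smooth and projective. Both $X$ and $Y$ are rationally connected. Hence $H^1(Y,\mathbb Z)=0$, the group $H^2(Y,\mathbb Z)=\operatorname{Pic}Y$ is free, and $J^3Y$ is an abelian variety.

*Step 1: $H^3(Y,\mathbb Z)$ is torsion-free.* We must show $\operatorname{Br}X=0$. Let $K=\mathbb C(S)$ and let $V/K$ be the Severi–Brauer variety. Since $\operatorname{Br}K\to\operatorname{Br}V$ is surjective, a class in $\operatorname{Br}X$ comes from some $\beta\in\operatorname{Br}K$.

For a prime divisor $E\ne D$ on $S$, let $M$ be the completion of $K$ along $E$. For $E=D$, let $M$ be the unramified extension of that completion with residue field $\mathbb C(\widetilde D)$. By Tsen's theorem, $M$ splits $\alpha_\eta$, so $M(V)/M$ is purely transcendental. The class $\beta$ is unramified at a Gauss valuation of $M(V)$. Hence $\partial_E\beta$ dies in the residue field of $M$.

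Thus $\partial_E\beta=0$ for $E\ne D$, and $\partial_D\beta\in\langle\eta\rangle$. So $\beta\in\langle\alpha_\eta\rangle$, and $\beta$ vanishes on $X$.

*Step 2: passage to an abelian variety.* Take the data of $(\dagger)$. The kernel of $\pi^*$ on $H^1(D)$ is $\langle\eta\rangle$. Since $\gamma$ has order $n$, so does $\pi^*\eta'$. Taking residues along $\widetilde D\times\{c\}$ shows that $n$ divides $\operatorname{ord}_c(s)$ for all $c\in C$. Thus $(s)\in H^1(C)$.

The class $\pi^*\eta'\otimes(s)\in H^2(\widetilde D\times C)$ vanishes generically, so it is a divisor class. It is therefore the reduction of a Hodge class
$$u\in H^1(\widetilde D,\mathbb Z)\otimes H^1(C,\mathbb Z),$$
which we view as a homomorphism $JC\to J\widetilde D$. Since $\pi_*\pi^*=n$, the class $u_0=\pi_*u/n$ is integral. Put $u_1=u-\pi^*u_0$. Then $\pi_*u_1=0$, so $u_1$ maps $JC$ to $P$. Let
$$A=JC/(\ker u_1)^0 .$$

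Put $\theta=\eta'\otimes(s)-u_0\in H^1(D)\otimes H^1(C)$. Then $\pi^*\theta\equiv u_1$ modulo $n$. As $u_0$ is a divisor class, Lemma 1(2) gives $\gamma(\theta)=\gamma$.

Choose a basis $e_1=\eta,e_2,\dots,e_{2g}$ of $H^1(D)$ and write $\theta=\sum e_j\otimes\xi_j$. The classes $\pi^*e_j$ with $j\ge2$ are linearly independent. So for $j\ge2$, the map $\xi_j:H_1(C,\mathbb Z)\to\Lambda$ kills the kernel of $u_1$. That is, $\xi_j$ comes from $H^1(A)$.

On $\widetilde D\times A$, the class $\sum_{j\ge2}\pi^*e_j\otimes\xi_j$ is the reduction of the Hodge class of $A\to J\widetilde D$. It thus vanishes generically. By Lemma 1(1),
$$\gamma_A=\sum_{j\ge2}\alpha_{e_j}\cup\xi_j$$
is unramified over $\mathbb C(A)$. It is also defined on $X^\circ\times A$ for a dense open $X^\circ\subset X$. Hence $\gamma_A\in H^3_{\rm nr}(X\times A)$.

Its pullback to $X\times C$ is $\gamma\ne0$. Its restrictions to $X\times\{0\}$ and to $\{x\}\times A$, for $x\in X^\circ$, vanish. So it is not a sum of unramified classes pulled back from the two factors. By stable birational invariance we obtain a class $\gamma_A\in H^3_{\rm nr}(Y\times A)$ with this last property.

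*Step 3: Hodge classes.* For $W$ smooth and projective, Colliot-Thélène and Voisin [CTV, Théorèmes 3.1 and 3.7] show that $H^3_{\rm nr}(W,\mathbb Z)$ is torsion-free, and give a natural exact sequence
$$0\to H^3_{\rm nr}(W,\mathbb Z)/n\to H^3_{\rm nr}(W,\Lambda)\to\big(H^4(W,\mathbb Z)/H^4_{\rm alg}(W,\mathbb Z)\big)[n]\to0.\tag{5.1}$$
The pullback of $H^3_{\rm nr}(A,\mathbb Z)$ is a direct summand of $H^3_{\rm nr}(Y\times A,\mathbb Z)$. Its complement is torsion, by the Bloch–Srinivas decomposition of a multiple of the diagonal of $Y$. So the complement is zero.

Let $h\in H^4(Y\times A,\mathbb Z)$ represent the image of $\gamma_A$. Since $nh$ is algebraic, $h$ is a Hodge class. Write its Künneth decomposition as
$$h=h_{4,0}+h_{3,1}+h_{2,2}+h_{0,4}.$$
The component $h_{2,2}$ lies in $\operatorname{Pic}Y\otimes\operatorname{NS}(A)$, so it is algebraic. Restriction to the factors shows that $nh_{4,0}$ and $nh_{0,4}$ are algebraic. If $h_{3,1}$ were algebraic, then (5.1) for $Y$, $A$ and $Y\times A$ would express $\gamma_A$ as a sum of pullbacks from the factors. So $h_{3,1}$ is not algebraic.

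By Step 1, $h_{3,1}$ is a nonzero homomorphism $\varphi:A\to J^3Y$. As $A$ is an isogeny factor of $P$, we get $\operatorname{Hom}(P,J^3Y)\ne0$.

A universal cycle would pull back under $\mathrm{id}\times\varphi$ to a cycle with $(3,1)$-component $h_{3,1}$. The other Künneth components of that cycle are algebraic, as above. Then $h_{3,1}$ would be algebraic, a contradiction. ∎

## 6. Proof of Theorem D

Now $S=\mathbb P^2_{\mathbb C}$, $k_0=\overline{\mathbb Q}$ and $n=p$. Let $\zeta$ be a primitive $p$-th root of unity.

**Lemma 5.** *For $D$ very general of degree $d\ge6$ and any $\eta\neq0$, we have $\operatorname{End}(P)\otimes\mathbb Q=\mathbb Q(\zeta)$. In particular $P$ is simple.*

*Proof.* Take for $D_0$ a nodal union of $d$ lines, so that $G$ is the complete graph on $\{1,\dots,d\}$. It suffices to treat one $\eta$ in each $\Pi$-orbit. By the proof of Proposition 4, every nonzero orbit contains one of the classes
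$$\delta_{12}+\delta_{34},\qquad\delta_{12}+\delta_{34}+\delta_{56}$$
of $H^1(G,\mathbb F_p)$. For either choice, $\eta$ is nonzero on the connected graph $G-v$, for every vertex $v$.

Let $\mathcal E$ be the rank one $\mathbb Q(\zeta)$-local system on $G$ with holonomy $\zeta^\eta$. Then
$$H^0(G-v,\mathcal E)=0\quad\text{for every vertex }v.\tag{6.1}$$

The étale cover of $D_0$ given by $\eta$ extends over a neighbourhood of $D_0$ in $|L|$. All components of this cover of $D_0$ are rational, so its vanishing cycles span a Lagrangian subspace of $H^1(\widetilde D,\mathbb Q)$. The Prym part of this subspace is a Lagrangian subspace
$$W=H^1(G,\mathcal E)=\operatorname{coker}\Big(\partial:\bigoplus_v\mathcal E_v\to\bigoplus_x\mathcal E_x\Big)$$
of $H_1(P,\mathbb Q)$.

The monodromy $T_x$ around the branch of the discriminant belonging to $x$ is the product of the Dehn twists in the $p$ vanishing cycles above $x$. Hence $(T_x-1)^2=0$, and the image of $T_x-1$ on $H_1(P,\mathbb Q)$ is the image $W_x$ of $\mathcal E_x$ in $W$.

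An endomorphism $\phi$ of the very general $P$ commutes with a positive power of $T_x$, hence with $T_x-1$. So it preserves every $W_x$, and it preserves $W$. Since $W_{\mathbb R}$ is Lagrangian, it spans $\operatorname{Lie}P$ over $\mathbb C$. Thus $\phi$ is determined by $\phi|_W$.

By (6.1), the coboundaries supported on the edges at $v$ are exactly the elements of $\partial\mathcal E_v$. In particular no nonzero coboundary is supported on a single edge, so $\mathcal E_x\cong W_x$. Therefore $\phi|_W$ lifts to a $\mathbb Q$-linear map $\bigoplus\phi_x$ on $\bigoplus\mathcal E_x$ that preserves the coboundaries. It then preserves each $\partial\mathcal E_v$.

This says that the maps $\phi_x$ for the edges $x$ at $v$ all induce the same endomorphism of $\mathcal E_v$. So they define an endomorphism of the $\mathbb Q$-local system $\mathcal E$. It commutes with the holonomy, hence with $\zeta$, and so lies in $\mathbb Q(\zeta)$. ∎

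Part (1) of Theorem D follows from Lemma 5 and Theorem C, since $2\dim P=(p-1)(2g-2)=(p-1)d(d-3)$.

For part (2) we need an infinitesimal Torelli statement. The argument is the vector bundle method of Green and Lazarsfeld [GL]; compare [LO].

**Lemma 6.** *Let $D$ be a smooth plane curve of degree $d\ge6$. Let $M$ be a nontrivial line bundle of degree zero, with $M^2\not\cong\mathcal O_D$ if $d=6$. Let $\kappa\in H^1(T_D)$ be a nonzero class induced by a deformation of $D$ in $\mathbb P^2$. Then $\kappa:H^0(K_D\otimes M)\to H^1(M)$ is nonzero.*

*Proof.* Suppose not. The extension $0\to M\to\mathcal V\to K_D\otimes M\to0$ with class $\kappa$ then has $h^0(\mathcal V)=g-1$. By Nagata's bound [Na], $\mathcal V$ has a line subbundle of degree at least $(\deg\mathcal V-g)/2=(g-2)/2$. It maps nontrivially to $K_D\otimes M$. So it equals $K_D\otimes M(-Z)$ for an effective divisor $Z$ of degree $z\le(3g-2)/2$, and the quotient is $M(Z)$.

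The extension splits after pullback to this subsheaf. Hence $\kappa$, as a linear form on $H^0(2K_D)$, kills $H^0(2K_D-Z)$. Since $\kappa$ dies in $H^1(T_{\mathbb P^2}|_D)$, it also kills the image of $H^0(\Omega^1_{\mathbb P^2}(d-3)|_D)$. That image surjects onto $H^0(2K_D|_Z)$ when $z\le2$, because $\Omega^1_{\mathbb P^2}(2)$ is globally generated and $\mathcal O(d-5)$ is very ample. As $\kappa\ne0$, we get $z\ge3$.

Riemann–Roch and the inequality $g-1\le h^0(K_D\otimes M(-Z))+h^0(M(Z))$ give
$$h^0(M(Z))+h^0(M^{-1}(Z))\ge z.$$
One of these two bundles has $h^0\ge z/2$. It has $h^0\ge2$, $h^1\ge(g-2)/4\ge2$, and Clifford index at most $2$.

By Noether's theorem [Ha, Theorem 2.1], $D$ has Clifford index $d-4$, and for $d=6$ this index is computed only by $\mathcal O_D(1)$ and $\mathcal O_D(2)$. So $d=6$ and $h^0=z/2$, and the same argument applies to the other bundle. The two bundles have equal degree, so they are isomorphic. Thus $M^2\cong\mathcal O_D$, a contradiction. ∎

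**Proof of Theorem D(2).** Let $\mathcal R$ be the coarse moduli space of pairs $(D,\eta)$ modulo projective equivalence, with $D$ smooth of degree $d$ and $\eta$ of order $p$. The Prym map from $\mathcal R$ to the moduli space of polarized abelian varieties is defined over $\overline{\mathbb Q}$. When $M$ is the torsion line bundle attached to $\eta$, the map in Lemma 6 is a component of the differential of the Prym period map. So the Prym map has finite fibres.

Suppose $X_\eta$ is stably birational to $Y$, defined over $k'$. We may take $Y$ smooth and projective. By Bloch–Srinivas, $H^3(Y,\mathbb Q)$ is supported on a divisor defined over $k'$. Hence $J^3Y$ is an isogeny factor of the Picard variety of a resolution of that divisor. By part (1), so is $P$.

Isogeny factors of an abelian variety defined over $k'$, together with their polarizations, are defined over $k'$. So $(D,\eta)$ lies in the finite fibre over a $k'$-point, and it is itself a $k'$-point of $\mathcal R$.

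Finally, let $k_D$ be the algebraic closure of the field of definition of the moduli point of $D$. It is countable, of transcendence degree $\dim\mathcal R$. If $D'$ has degree $d$ and $X_{\eta'}$ is stably birational to $X_\eta$, we have just shown that $k_D\subset k_{D'}$. The transcendence degree of $k_{D'}$ is at most $\dim\mathcal R$, so $k_{D'}=k_D$. Only countably many pairs $(D',\eta')$ are defined over this field. ∎
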